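\documentclass[aps,floatfix,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\eps}{\hat{\boldsymbol\varepsilon}}

\begin{document}

\title{Exact Relaxation Dynamics of a Degenerate Dipolar Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linearized Boltzmann-Nordheim equation for harmonically trapped dipolar fermions in the degenerate limit, with the full anisotropic threshold cross section and no moment ansatz. The response to a trap quench reduces to a finite set of coupled one-dimensional Schr\"odinger equations. In the collisionless regime these give the complete rethermalization and breathing-mode curves in closed form, for any orientation of the dipoles. At all temperatures, for fermions and uncondensed bosons, we show that the initial relaxation rates separate exactly into the classical function of orientation and a single statistical factor. This factor is that of $s$-wave scattering, and the $p$-wave substitute in current use overestimates it by $25\%$ in deep degeneracy. The slowest thermal mode relaxes fastest when the dipoles lie along a body diagonal of the trap.
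\end{abstract}

\maketitle

\section{Introduction}

Dipolar collisions remember the direction of the polarizing field, and so does the approach of a dipolar gas to equilibrium~\cite{BohnJin}. In fermionic erbium, turning the dipoles changes the rethermalization time by a factor of four~\cite{Aikawa}. Sykes and Bohn reproduced this effect by Monte Carlo solution of the classical Boltzmann equation~\cite{SykesBohn}. They obtained the number of collisions $\alpha$ needed for rethermalization, and for damping of a breathing mode, as functions of the dipole angle $\beta$. They left open how these functions change when quantum statistics matter.

Later theory has relied on second moments of the distribution. Wang and Bohn derived closed moment equations and short-time formulas for $\alpha(\beta)$ in the classical gas~\cite{WangBohn}. For degenerate fermions, Ref.~\cite{Aikawa} measured a Pauli suppression that was the same at two angles, and modeled it by a variational calculation with a $p$-wave cross section in place of the dipolar one. Polar molecules have now reached the Pauli-blocked regime~\cite{Lin}, and the recent theory of Xu, Bohn, and Wang uses the same substitution~\cite{Xu}. Even for $s$-wave scattering, trapped gases have been treated by moments~\cite{Kavoulakis,GueryOdelin,Vichi,Massignan} or numerically, and the two approaches differ appreciably~\cite{Lepers}. Exact solutions are known for a Fermi liquid that is both uniform and isotropic~\cite{Brooker,Jensen,PethickSchwenk,Taillat}.

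In this article we show that the trapped dipolar gas, which is neither, can also be solved. In a suitable frame a collision is two independent exchanges of momentum along perpendicular axes, and the dipolar cross section depends on the orientation of these axes alone. This has two consequences. At every temperature, statistics and anisotropy separate exactly in the initial rates, which answers the question of Ref.~\cite{SykesBohn} for those rates. For $T\ll T_{\rm F}$, the whole time evolution reduces to the one-dimensional problem solved in Refs.~\cite{Brooker,Jensen}. The separation, the reduction, and the resulting relaxation curves are, to our knowledge, new.

Section~\ref{sec:setup} describes the experiment to be modeled. Section~\ref{sec:BN} derives the separation and the reduction, and section~\ref{sec:approx} discusses their range of validity. Sections~\ref{sec:F} and~\ref{sec:B} give results for fermions and bosons, and section~\ref{sec:C} concludes.

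\section{Cross-Dimensional Relaxation at Arbitrary Degeneracy}\label{sec:setup}

We consider identical particles of mass $m$ in a harmonic trap with frequencies $\omega_{x,y,z}$. The dipoles point along $\eps$. References~\cite{Aikawa,SykesBohn} take $\eps=(0,\cos\beta,\sin\beta)$, but we allow any direction. The gas starts in equilibrium, and at $t=0$ the value of $\omega_y^2$ is raised by a small fraction $s$. A ramp is a superposition of such steps.

With $q_i=m\omega_ir_i$, define
\begin{equation}
H_i=\frac{q_i^2+p_i^2}{2m},\qquad B=\frac{(q_y+ip_y)^2}{2m},
\end{equation}
together with $H=\sum_iH_i$ and $\tilde H_i=H_i-H/3$. The mean of $H_i$ is the pseudo-temperature $k_{\rm B}T_i$ of Ref.~\cite{SykesBohn}. The average $T_{\rm eq}$ of the three $T_i$ is conserved after the quench, and we measure rethermalization by
\begin{equation}
C_i(t)=\frac{T_i(t)-T_{\rm eq}}{T_i(0)-T_{\rm eq}}.
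\end{equation}
The mean of $B$ describes the breathing mode at frequency $2\omega_y$. We call its normalized envelope $C_{\rm osc}(t)$.

\section{The Boltzmann-Nordheim Equation for Dipolar Gases}\label{sec:BN}

\subsection{General considerations}

Let $n=[\zeta^{-1}e^{H/\kT}\mp1]^{-1}$ be the equilibrium occupation, with fugacity $\zeta=e^{\mu/\kT}$. Upper signs refer to bosons. Writing the deviation from $n$ as $n(1\pm n)\phi$, the linearized Boltzmann-Nordheim equation~\cite{Nordheim} is
\begin{gather}
(\partial_t+S+L)\phi=0,\label{eq:kin}\\
S=\sum_i\omega_i(p_i\partial_{q_i}-q_i\partial_{p_i}),\\
L\phi=\int\frac{d^3p_1\,d\Omega}{mh^3}\frac{d\sigma}{d\Omega}|{\bf p}-{\bf p}_1|\frac{W\Delta\phi}{n(1\pm n)}.\label{eq:L}
\end{gather}
Here $\Delta\phi=\phi+\phi_1-\phi'-\phi_1'$, and primes mark outgoing momenta. By energy conservation, $W=nn_1(1\pm n')(1\pm n_1')$ equals the product of $\sqrt{n(1\pm n)}$ over the four momenta. The quench prepares
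\begin{equation}
\phi(0)=\frac{s\,q_y^2}{2m\kT}=\frac{s}{2\kT}(H_y+{\rm Re}\,B).
\end{equation}

In the inner product $(\phi,\phi')=h^{-3}\int d^3r\,d^3p\;n(1\pm n)\phi^*\phi'$, the operator $S$ is antisymmetric and $L$ is symmetric and nonnegative. We will often use quadratic forms $\phi=\boldsymbol\chi\cdot{\sf A}\boldsymbol\chi/2m$, with $\boldsymbol\chi=({\bf q},{\bf p})$ and ${\sf A}$ a symmetric $6\times6$ matrix. Averaging over the sphere of constant $H$ gives $(\phi,\phi')=(H,H)\tr({\sf A}^\dagger{\sf A}')/24$ for traceless matrices. An integration by parts gives $(H,H)=4E\kT$, where $E$ is the total energy. With $\mathcal N=E\kT/3$, therefore,
\begin{equation}\label{eq:norms}
(\tilde H_i,\tilde H_j)=\mathcal N(\delta_{ij}-\tfrac13),\qquad (B,B)=2\mathcal N.
\end{equation}

In the collisionless regime, collisions are slow compared with the trap frequencies and their differences. Then $L$ is replaced by its average $\bar L$ over the free motion, as in the perturbative treatment of Ref.~\cite{Kavoulakis}. This keeps the matrix elements of $L$ between functions with equal eigenvalues of $S$ and removes the others. Since $S\tilde H_i=0$ and $SB=-2i\omega_yB$,
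\begin{equation}\label{eq:Cdef}
C_i=\frac{(\tilde H_i,e^{-t\bar L}\tilde H_y)}{(\tilde H_i,\tilde H_y)},\quad
C_{\rm osc}=\frac{(B,e^{-t\bar L}B)}{(B,B)}.
\end{equation}
We define the initial rates of these averaged curves by $1/\tau_i=-\dot C_i(0)$ and $1/\tau_{\rm osc}=-\dot C_{\rm osc}(0)$.

\subsection{Differential scattering in the frame of a collision}

For scattering angle $\theta$, choose an orthonormal frame ${\bf e}_{1,2,3}$ in which the relative momenta have directions
\begin{subequations}
\begin{align}
\hat{\bf p}_{\rm rel}&=\sin\tfrac\theta2\,{\bf e}_1+\cos\tfrac\theta2\,{\bf e}_2,\\
\hat{\bf p}_{\rm rel}'&=-\sin\tfrac\theta2\,{\bf e}_1+\cos\tfrac\theta2\,{\bf e}_2.
\end{align}
\end{subequations}
Thus ${\bf e}_1$ and ${\bf e}_2$ lie along the direct and exchange momentum transfers. Put $c_l=\eps\cdot{\bf e}_l$. On substitution into the threshold amplitudes of Refs.~\cite{BohnJin,SykesBohn}, the angle $\theta$ cancels and leaves
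\begin{subequations}\label{eq:sigma}
\begin{align}
d\sigma_{\rm F}/d\Omega&=2a_d^2(c_1^2-c_2^2)^2,\\
d\sigma_{\rm B}/d\Omega&=2[a-a_d(c_3^2-\tfrac13)]^2.
\end{align}
\end{subequations}
Here $a_d$ is the dipole length and $a$ is the scattering length. The mean total cross sections are $\bar\sigma_{\rm F}=32\pi a_d^2/15$ and $\bar\sigma_{\rm B}=8\pi(a^2+4a_d^2/45)$. Let $dO$ be the normalized uniform measure on frames. Then $(4\pi/\bar\sigma)(d\sigma/d\Omega)\,dO$ is a probability measure, and we write $\langle\cdots\rangle$ for the average over it.

In this frame the four momenta are
\begin{align}
{\bf p}&=(X,Y,Z),&{\bf p}_1&=(X',Y',Z),\nonumber\\
{\bf p}'&=(X',Y,Z),&{\bf p}_1'&=(X,Y',Z),\label{eq:rect}
\end{align}
which is a form of Carleman's parametrization~\cite{Carleman}. We have $d^3p_1d\Omega=8\pi^2p_{\rm rel}^2\sin\theta\,dp_{\rm rel}\,d\theta\,dO$, with $X-X'=p_{\rm rel}\sin\frac\theta2$ and $Y-Y'=p_{\rm rel}\cos\frac\theta2$. The cross sections are unchanged by reversing an axis, so we may let both differences take either sign and divide by four. Equation~\eqref{eq:L} becomes
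\begin{equation}\label{eq:Lframe}
L\phi=\frac{2\pi\bar\sigma}{mh^3}\Big\langle\int\! dX'dY'\,|X-X'||Y-Y'|\frac{W\Delta\phi}{n(1\pm n)}\Big\rangle.
\end{equation}
The occupations depend only on the lengths of the momenta, so $W$ is the same function of $X,X',Y,Y',Z$ in every frame.

\subsection{Separating statistics from anisotropy}\label{sec:sep}

Let ${\sf Q}$ be the momentum block of ${\sf A}$. The other blocks are collision invariants. In ${\bf p}\cdot{\sf Q}{\bf p}$, only the term proportional to $XY$ survives the difference $\Delta$. With ${\sf G}=({\bf e}_1{\bf e}_2+{\bf e}_2{\bf e}_1)/\sqrt2$, this gives
\begin{equation}\label{eq:Delta}
\Delta({\bf p}\cdot{\sf Q}{\bf p})=\sqrt2\tr({\sf GQ})\,(X-X')(Y-Y').
\end{equation}
The first factor depends only on the frame, and the rest only on the components. Symmetrizing $(\phi,L\phi')$ over the four momenta replaces $\phi^*\Delta\phi'$ by $\Delta\phi^*\Delta\phi'/4$, and we obtain
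\begin{equation}\label{eq:factor}
(\phi,L\phi')=\gamma(T)\,\mathcal N\tr({\sf Q}^\dagger M{\sf Q}'),
\end{equation}
where
\begin{align}
M{\sf Q}&=5\langle{\sf G}\tr({\sf GQ})\rangle,\\
\gamma\mathcal N&=\frac{\pi\bar\sigma}{20m^3h^6}\int d^3r\,dZ\,dXdX'dYdY'\nonumber\\
&\qquad\times|X-X'|^3|Y-Y'|^3W.\label{eq:gammadef}
\end{align}
Equation~\eqref{eq:factor} is our first main result. The map $M$ contains all the anisotropy and is independent of temperature and statistics. The scalar $\gamma$ contains all the statistics and is independent of $\eps$. For a constant cross section $M$ is the identity on traceless matrices, so $\gamma$ is the $s$-wave variational rate of Refs.~\cite{Kavoulakis,Vichi,Massignan} at the same $\bar\sigma$.

Define $\Gamma_{ij}=\tr[\hat{\bf i}\hat{\bf i}\,M(\hat{\bf j}\hat{\bf j})]$ for the trap axes $\hat{\bf i},\hat{\bf j}$. This matrix is symmetric, and its rows sum to zero because $\tr{\sf G}=0$. Equations~\eqref{eq:norms}, \eqref{eq:Cdef}, and~\eqref{eq:factor} give
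\begin{gather}
\tau_x^{-1}=-3\gamma\Gamma_{xy},\quad \tau_z^{-1}=-3\gamma\Gamma_{yz},\quad \tau_y^{-1}=\tfrac32\gamma\Gamma_{yy},\nonumber\\
\tau_{\rm osc}=3\tau_y.\label{eq:rates}
\end{gather}
The factor of three, which also occurs for $s$-wave scattering~\cite{Kavoulakis,GueryOdelin}, therefore holds for every orientation and degeneracy. These rates also bound the true curves. By the spectral theorem, $C_y$ and $C_{\rm osc}$ are averages of decaying exponentials, and Jensen's inequality gives, for all $t\ge0$,
\begin{equation}\label{eq:Jensen}
C_y(t)\ge e^{-t/\tau_y},\qquad C_{\rm osc}(t)\ge e^{-t/3\tau_y}.
\end{equation}

It remains to evaluate $M$. By axial symmetry it has one eigenvalue $M_l$ on each space of traceless matrices with angular momentum $\pm l$ about $\eps$, where $l=0,1,2$. These spaces have dimensions $1,2,2$. The squared projections of ${\sf G}$ on them are $3c_1^2c_2^2$, $c_1^2+c_2^2-4c_1^2c_2^2$, and $(1-c_1^2)(1-c_2^2)$. With $A_1=\langle c_1^2+c_2^2\rangle$ and $A_2=\langle c_1^2c_2^2\rangle$, it follows that
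\begin{gather}
M_0=15A_2,\qquad M_1=\tfrac52(A_1-4A_2),\nonumber\\
M_2=\tfrac52(1-A_1+A_2).\label{eq:M}
\end{gather}
Projecting $\hat{\bf i}\hat{\bf i}$ and $\hat{\bf j}\hat{\bf j}$ on the same spaces gives, for $i\ne j$,
\begin{align}
-\Gamma_{ij}={}&\tfrac13M_2+2(M_1-M_2)\varepsilon_i^2\varepsilon_j^2\nonumber\\
&-\tfrac32(M_0-M_2)(\varepsilon_i^2-\tfrac13)(\varepsilon_j^2-\tfrac13).\label{eq:Gamma}
\end{align}

\subsection{The degenerate limit}\label{sec:deg}

For fermions with $T\ll T_{\rm F}$, we label a point in phase space by $\xi=(H-\mu)/\kT$ and the unit vector $\hat{\boldsymbol\chi}$. Let $b_1=(X'^2-X^2)/2m\kT$, and define $b_2$ in the same way from $Y$. Only $b_{1,2}$ of order one contribute, so $X'\to\pm X$. On the branch $X'\to X$, the weight $|X-X'|dX'$ is negligible. On the branch $X'\to-X$, it tends to $2m\kT\,db_1$, {\it independently of} $X$. The same holds for $Y$.

The outgoing momenta are thus $R_1{\bf p}$ and $R_2{\bf p}$, and the partner is $R_1R_2{\bf p}$, where $R_l$ reverses the component along ${\bf e}_l$. The frame of the collision is distributed independently of both ${\bf p}$ and ${\bf r}$. Appendix~\ref{app:limit} shows that $L$ tends to
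\begin{equation}\label{eq:L0a}
L_0\phi=\frac{2\nu_0}{\pi^2}\int db_1db_2\,\frac{W\langle\Delta\phi\rangle}{n(1-n)},
\end{equation}
with the single rate constant
\begin{equation}\label{eq:nu0}
\nu_0=\frac{m\bar\sigma(\kT)^2}{2\hbar^3}.
\end{equation}
The density has dropped out, so $L_0$ is the same operator throughout the cloud.

The energy integrals are the usual ones of Fermi-liquid theory~\cite{Brooker,Jensen}. Put $\psi=\phi/\cosh(\xi/2)$ and use $\int d\xi\,n(\xi+b)[1-n(\xi)]=b/(e^b-1)$. Acting on $\psi$,
\begin{equation}\label{eq:L0b}
\frac{L_0}{\nu_0}=1+\frac{\xi^2}{\pi^2}-\mathcal K\,\langle R_1+R_2-\Pi R_1R_2\rangle,
\end{equation}
where $\Pi$ reverses $\xi$ and $\mathcal K$ is convolution in $\xi$ with $b/[\pi^2\sinh(b/2)]$. The first two terms give the quasiparticle decay rate. It is isotropic at this order, despite the anisotropy of the cross section.

The quench is independent of $\xi$ to leading order, so $\psi$ stays even in $\xi$ and $\Pi=1$. The average in Eq.~\eqref{eq:L0b} is then $1-D$, with
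\begin{equation}
D=\langle(1-R_1)(1-R_2)\rangle.
\end{equation}
Reflections and harmonic motion are both linear maps of $\boldsymbol\chi$. Hence {\it both $D$ and $S$ map quadratic forms to quadratic forms}, and no higher polynomial in $\hat{\boldsymbol\chi}$ is ever generated. Setting $X'=-X$ and $Y'=-Y$ in Eq.~\eqref{eq:Delta} shows that $D$ acts as $\frac45M$ on the block ${\sf Q}$ and annihilates the other blocks.

Finally, write $\psi=\int du\,e^{i\xi u/\pi}\,\hat{\boldsymbol\chi}\cdot\Psi(u)\hat{\boldsymbol\chi}$. Then $\xi^2/\pi^2$ becomes $-\partial_u^2$, $\mathcal K$ becomes $2\sech^2u$, and $1/\cosh(\xi/2)$ becomes a multiple of $\sech u$. Equation~\eqref{eq:kin} takes the form
\begin{equation}\label{eq:main}
\partial_t\Psi=-S\Psi-\nu_0\big[-\partial_u^2+1-2(1-D)\sech^2u\big]\Psi.
\end{equation}
The initial value is $\Psi={\sf A}(0)\sech u$, and the second moments are determined by ${\sf A}(t)=\frac12\int du\,\Psi\sech u$.

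Equation~\eqref{eq:main} is our second main result. It is an imaginary-time Schr\"odinger equation for a symmetric $6\times6$ matrix, and it is exact in the degenerate limit for any ratio $\nu_0/\omega_i$. The method of moments amounts to forcing $\Psi$ to remain proportional to $\sech u$.

\section{Discussion on the approximations}\label{sec:approx}

Our results are exact statements about Eq.~\eqref{eq:kin} with the threshold cross sections~\eqref{eq:sigma}, in the limits indicated. As in the simulations of Ref.~\cite{SykesBohn}, the mean field is omitted. In a degenerate gas it deforms the Fermi surface at first order in $k_{\rm F}a_d$. It also makes the orbits anharmonic, which can dephase the breathing mode in addition to the collisional damping computed here.

Linear response requires $s\ll1$ in a thermal gas and $s\ll T/T_{\rm F}$ in a degenerate one. The quench $s=1.8$ of Ref.~\cite{SykesBohn} is larger than this, so our comparisons with those simulations are qualitative.

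Equation~\eqref{eq:factor} holds at any temperature, whereas Eq.~\eqref{eq:main} needs $T\ll T_{\rm F}$. Equation~\eqref{eq:lowT} below gives the leading correction to the initial rates, about $8\%$ at $T=0.05\,T_{\rm F}$.

\section{Results for Fermions}\label{sec:F}

\subsection{Initial rates and the Pauli factor}

Write $c_1=\sin\vartheta\cos\varphi$ and $c_2=\sin\vartheta\sin\varphi$. The weight of a frame is $\frac{15}{4}\sin^4\vartheta\cos^22\varphi$, so $A_1=6/7$ and $A_2=1/21$. Hence
\begin{equation}
(M_0,M_1,M_2)=\left(\tfrac57,\tfrac53,\tfrac{10}{21}\right).
\end{equation}
For distinct $i,j,k$, Eq.~\eqref{eq:Gamma} becomes
\begin{equation}\label{eq:gij}
\Gamma_{ij}=-\tfrac5{42}g_{ij},\qquad g_{ij}=2-\varepsilon_k^2+17\varepsilon_i^2\varepsilon_j^2.
\end{equation}
Put $g_x=3g_{xy}$, $g_z=3g_{yz}$, and $g_y=(g_x+g_z)/2$.

In the classical limit $\gamma$ tends to $\gamma_{\rm cl}=\frac25\bar n\bar\sigma\bar v$, where $\bar n$ is the trap-averaged density and $\bar v=\sqrt{16\kT/\pi m}$. We therefore define $\alpha=\frac52\gamma\tau$ at all temperatures, and Eq.~\eqref{eq:rates} gives
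\begin{equation}\label{eq:alpha}
\alpha_i=21/g_i,\qquad\alpha_{\rm osc}=63/g_y.
\end{equation}
For example, $\alpha_z=56/(33-17\cos4\beta)$. The $\alpha_i$ agree with the classical short-time formulas of Ref.~\cite{WangBohn}. We have shown that they remain exact at every degeneracy, which explains the angle-independent suppression observed in Ref.~\cite{Aikawa}.

Appendix~\ref{app:gamma} reduces $\gamma$ to a triple integral and gives its limits,
\begin{align}
\gamma&\simeq\gamma_{\rm cl}\left[1-\tfrac1{32}(T_{\rm F}/T)^3\right],&T&\gg T_{\rm F},\label{eq:highT}\\
\gamma&\simeq\tfrac8{15}\nu_0\left[1-\tfrac{16\pi^2}{5}(T/T_{\rm F})^2\right],&T&\ll T_{\rm F}.\label{eq:lowT}
\end{align}

The $p$-wave substitute of Refs.~\cite{Aikawa,Xu} does not separate in the same way. It inserts a factor $3\cos^2\theta$ into Eq.~\eqref{eq:gammadef}, where $\tan\frac\theta2=|X-X'|/|Y-Y'|$. In the classical gas the remaining integrand weights $\theta$ by $\sin^3\theta\,d\theta$, and the factor averages to $3/5$. In the degenerate gas the weight is $X^2Y^2$ on the Fermi sphere, or $\sin^2\theta\,d\theta$, and the average is $3/4$. Even if its integrals are done exactly, the substitute therefore overestimates the dipolar Pauli factor by $5/4$ as $T/T_{\rm F}\to0$.

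\subsection{Complete relaxation curves}

We now solve Eq.~\eqref{eq:main} in the collisionless regime. On quadratic forms, $S$ has the frequencies $\pm\omega_i\pm\omega_j$. We assume that the $\omega_i$ are distinct and that $2\omega_y$ occurs only once in this list, with all separations large compared with $\nu_0$.

Averaging over the free motion then leaves $B$, and the span of the $\tilde H_i$, separately invariant under $D$. The matrix of $\sum_iv_i\tilde H_i$ has two equal diagonal blocks, of which $D$ acts on one. The averaged $D$ is thus $\frac25\Gamma$ on that span. For $B$, the block ${\sf Q}$ carries a quarter of the squared norm, and the averaged $D$ is $\frac15\Gamma_{yy}$. The eigenvalues are
\begin{equation}\label{eq:deltas}
\delta_\pm=g_\pm/21,\qquad\delta_{\rm osc}=g_y/63,
\end{equation}
where $g_\pm$ are the nonzero eigenvalues of $\frac{42}{5}\Gamma$. They are the roots of
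\begin{align}
P(g)={}&g^2-2g(g_{xy}+g_{yz}+g_{xz})\nonumber\\
&+3(g_{xy}g_{yz}+g_{yz}g_{xz}+g_{xz}g_{xy}).
\end{align}
In terms of $I_2=\sum_{i<j}\varepsilon_i^2\varepsilon_j^2$ and $I_3=\varepsilon_x^2\varepsilon_y^2\varepsilon_z^2$,
\begin{equation}\label{eq:gpm}
g_\pm=5+17I_2\pm\sqrt{1+14I_2+289I_2^2-1020I_3}.
\end{equation}
All three values of $\delta$ lie in $(0,2/3]$, since $0<M_l\le5/3$.

Each eigenvector obeys a scalar equation with the P\"oschl-Teller operator
\begin{gather}
\mathcal H_\delta=-\partial_u^2+1-\kappa(\kappa+1)\sech^2u,\\
\kappa=\tfrac12\big(\sqrt{9-8\delta}-1\big),
\end{gather}
and decays as $F_\delta(t)=\frac12\int du\,\sech u\;e^{-\nu_0t\mathcal H_\delta}\sech u$. Since $0<\kappa<1$, this operator has one bound state, at $1-\kappa^2$, below a continuum that starts at $1$. Appendix~\ref{app:PT} gives
\begin{equation}\label{eq:F}
F_\delta(t)=\mathcal Z\,e^{-(1-\kappa^2)\nu_0t}+\int_0^\infty\! dk\,\rho(k)\,e^{-(1+k^2)\nu_0t},
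\end{equation}
where, with ${\rm \Gamma}(\cdot)$ the gamma function,
\begin{align}
\mathcal Z&=\frac{\sqrt\pi}{2}\,\frac{\Gamma(\frac{1+\kappa}2)^2\,\Gamma(\kappa+\frac12)}{\Gamma(1+\frac\kappa2)^2\,\Gamma(\kappa)},\label{eq:Z}\\
\rho(k)&=\frac k4\tanh\frac{\pi k}2\left|\frac{\Gamma(\frac{ik-\kappa}2)\,\Gamma(\frac{1+\kappa+ik}2)}{\Gamma(1+\frac\kappa2)\,\Gamma(\frac{1-\kappa}2)}\right|^2.\label{eq:rho}
\end{align}

On vectors whose components sum to zero, the projector on the slow eigenvector is $(g_+-\frac{42}5\Gamma)/(g_+-g_-)$. Inserting it into Eq.~\eqref{eq:Cdef} gives the complete solution,
\begin{subequations}\label{eq:solution}
\begin{align}
C_i(t)&=\frac{g_+-g_i}{g_+-g_-}F_{\delta_-}(t)+\frac{g_i-g_-}{g_+-g_-}F_{\delta_+}(t),\\
C_{\rm osc}(t)&=F_{\delta_{\rm osc}}(t).
\end{align}
\end{subequations}
If $g_+=g_-$, then simply $C_i=F_{\delta_\pm}$. As a check, $-\dot F_\delta(0)=\frac43\delta\nu_0$, which reproduces Eq.~\eqref{eq:rates} with the independently derived value $\gamma=\frac8{15}\nu_0$.

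The method of moments replaces $F_\delta$ by $e^{-4\delta\nu_0t/3}$. The true late-time rate is instead
\begin{equation}\label{eq:late}
r(\delta)=\nu_0\left(2\delta-\tfrac32+\tfrac12\sqrt{9-8\delta}\right).
\end{equation}
This is not proportional to $\delta$, so late-time and initial rates depend differently on orientation. For the fast mode at $\beta=45^\circ$, where $\delta_+=2/3$, moments give $0.889\nu_0$ and the exact rate is $0.791\nu_0$.

The area under $F_\delta$ is $\Theta(\delta)/\nu_0$, where
\begin{equation}\label{eq:Theta}
\Theta(\delta)=\sum_{j\ {\rm odd}}\frac{2j+1}{j(j+1)[j(j+1)-2+2\delta]}
\end{equation}
is the series found for the viscosity in Refs.~\cite{Brooker,Jensen}. Its first term, $3/4\delta$, is the moment result. The remainder decreases from $1/12$ at $\delta=0$ to $\pi^2/12-3/4$ at $\delta=1$. Table~\ref{tab} lists values of these formulas.

\begin{table}
\caption{Degenerate fermions in the collisionless regime. The mean times $t_y=\int_0^\infty C_y\,dt$ and $t_{\rm osc}=\int_0^\infty C_{\rm osc}\,dt$ follow from Eqs.~\eqref{eq:solution} and~\eqref{eq:Theta}, and the late-time rates from Eq.~\eqref{eq:late}. At $\beta=0$, a quench along $y$ does not excite the slow mode.}\label{tab}
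\begin{ruledtabular}
\begin{tabular}{lcccc}
&$\beta=0$&$45^\circ$&$90^\circ$&diagonal\\ \hline
$\delta_-$&$4/21$&$3/14$&$4/21$&$32/63$\\
$\delta_+$&$2/7$&$2/3$&$2/7$&$32/63$\\
$\delta_{\rm osc}$&$2/21$&$31/168$&$1/14$&$32/189$\\
$r(\delta_-)/\nu_0$&0.248&0.278&0.248&0.627\\
$r(\delta_{\rm osc})/\nu_0$&0.126&0.241&0.094&0.221\\
$\nu_0t_y$&2.70&1.80&3.69&1.55\\
$\nu_0t_{\rm osc}$&7.96&4.15&10.58&4.51
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Rethermalization as a function of orientation}

Sykes and Bohn saw $T_z$ overshoot its final value for $30^\circ\lesssim\beta\lesssim60^\circ$, and the moment equations of Ref.~\cite{WangBohn} reproduce this hump. In the degenerate gas it occurs for {\it every} $0<\beta<90^\circ$. In that range Eq.~\eqref{eq:gij} gives $g_{yz}>2>g_{xy},g_{xz}$, so
\begin{equation}
P(g_z)=3(g_{yz}-g_{xy})(g_{yz}-g_{xz})>0.
\end{equation}
Also, $g_z$ exceeds the mean of the two roots, and therefore $g_z>g_+$. The coefficient of the slow mode in $C_z$ is then negative, and $C_z$ must change sign. At $\beta=45^\circ$, for instance, $C_z=\frac32F_{2/3}-\frac12F_{3/14}$. At $\beta=0$ and $90^\circ$ the coefficient vanishes and the decay is monotonic.

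Tilting the dipoles within the $y$--$z$ plane does little for the slow mode. The trial vector $(2,-1,-1)$ shows that
\begin{equation}
g_-\le\tfrac32(g_{xy}+g_{xz})=\tfrac92,
\end{equation}
with equality at $\beta=45^\circ$. For a general direction, Eq.~\eqref{eq:gpm} and $I_2\le\frac13$ give $g_-\le32/3$, with equality only when $\varepsilon_x^2=\varepsilon_y^2=\varepsilon_z^2$. Since $r(\delta)$ is increasing, a body diagonal of the trap is the optimal orientation. There the slowest thermal mode decays $2.25$ times faster than at the best angle in the plane.

\subsection{Trap oscillations}

The ratio $t_{\rm osc}/t_y$ is $2.94$, $2.31$, and $2.87$ at $\beta=0$, $45^\circ$, and $90^\circ$. It falls furthest below the initial value of three at $45^\circ$, where $C_y$ mixes two very different rates. This resembles the factor of two or more that Ref.~\cite{SykesBohn} obtained from exponential fits in the classical gas.

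Equation~\eqref{eq:main} can also be solved for $\nu_0\gg\omega_i$, by treating $S$ as the perturbation. The unperturbed null space consists of $\sech u$ times forms with isotropic ${\sf Q}$. First order gives the undamped hydrodynamic modes. A mode with velocity field $v_i=\lambda_ir_i$ contains the term $\sum_i\lambda_iq_ip_i/\omega_i$, which carries half of its squared norm. The operator $S$ takes it out of the null space through the traceless part of ${\sf Q}={\rm diag}(\lambda_i)$. If ${\sf Q}_l$ is the projection of this matrix on angular momentum $\pm l$, second order gives the amplitude damping rate
\begin{equation}
r_{\rm hd}=\frac{\sum_l\Theta(\frac45M_l)\tr{\sf Q}_l^2}{\nu_0\sum_i\lambda_i^2/\omega_i^2}.
\end{equation}
The axial mode of a long cigar has frequency $\sqrt{12/5}\,\omega_y$~\cite{GueryOdelin} and $\lambda_x=\lambda_z=-\lambda_y/5$. For this mode,
\begin{align}
r_{\rm hd}=\frac{6\omega_y^2}{25\nu_0}\big[&\Theta(\tfrac47)(3\cos^2\beta-1)^2+3\Theta(\tfrac43)\sin^22\beta\nonumber\\
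&+3\Theta(\tfrac8{21})\sin^4\beta\big],
\end{align}
where the three values of $\Theta$ are $1.39$, $0.63$, and $2.05$. Of the three angles $0$, $45^\circ$, and $90^\circ$, the middle one now gives the weakest damping, the reverse of the collisionless case.

\section{Results for Bosons}\label{sec:B}

Section~\ref{sec:sep} applies unchanged to bosons above the condensation temperature. With $\ell^2=a^2+4a_d^2/45$, Eq.~\eqref{eq:sigma} gives
\begin{subequations}
\begin{align}
\ell^2A_1&=\tfrac23a^2+\tfrac8{45}aa_d+\tfrac8{189}a_d^2,\\
\ell^2A_2&=\tfrac1{15}a^2+\tfrac8{315}aa_d+\tfrac4{945}a_d^2.
\end{align}
\end{subequations}
Equations~\eqref{eq:M} and~\eqref{eq:Gamma} then give, for distinct $i,j,k$,
\begin{align}
-3\ell^2\Gamma_{ij}={}&a^2+\tfrac8{21}aa_d(1-3\varepsilon_k^2)\nonumber\\
&+\tfrac2{63}a_d^2(2+3\varepsilon_k^2-3\varepsilon_i^2\varepsilon_j^2).
\end{align}
In the classical limit this recovers the formulas of Ref.~\cite{WangBohn}. Bose enhancement multiplies all the initial rates by the same factor, $\gamma/\gamma_{\rm cl}=1+3\zeta/16+O(\zeta^2)$.

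Rethermalization is used to measure the scattering lengths of magnetic atoms~\cite{Patscheider}. Our result shows that ratios of initial rates need no correction for degeneracy. At $\beta=90^\circ$, for example,
\begin{equation}
\frac{\tau_z}{\tau_x}=\frac{63a^2-48aa_d+10a_d^2}{63a^2+24aa_d+4a_d^2}
\end{equation}
at every density and temperature for which Eq.~\eqref{eq:Cdef} applies.

\section{Conclusions and Discussion}\label{sec:C}

We have shown that quantum statistics rescale the initial relaxation rates of a dipolar gas without changing their dependence on orientation. For degenerate fermions we have solved the trapped, anisotropic problem at all times. The result, Eq.~\eqref{eq:solution}, has no adjustable parameters and depends on the density neither through its shape nor through its time scale $1/\nu_0$. It can serve as a benchmark for Monte Carlo codes that include Pauli blocking.

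We have not obtained the full time dependence at intermediate temperatures, or for bosons. There the weight $|X-X'||Y-Y'|$ correlates the collision frame with the momentum, and our results are limited to the initial rates and the bounds~\eqref{eq:Jensen}. Including the mean field and large quenches also remains open.

\appendix

\section{The statistical factor}\label{app:gamma}

Measure energies in units of $\kT$. In Eq.~\eqref{eq:gammadef}, let $t_1$ be the smaller of $X^2/2m$ and $X'^2/2m$, and let $b_1\ge0$ be their difference. Summing over signs turns $|X-X'|^3dXdX'$ into a constant times $(4t_1+b_1)t_1^{-1/2}dt_1db_1$. The same holds for $Y$. The four remaining coordinates ${\bf q},Z$ carry an energy $t_0$, with measure proportional to $t_0dt_0$.

The colliding particles have energies $e$, $e+b_1$, $e+b_2$, and $e+b_1+b_2$, where $e=t_0+t_1+t_2$. The integral at fixed $e$ is a convolution. Its Laplace transform in a variable $\varsigma$ is
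\begin{equation}
\pi\varsigma^{-5}(2+b_1\varsigma)(2+b_2\varsigma),
\end{equation}
so the weight multiplying $W$ is proportional to
\begin{equation}
w=e^4+2e^3(b_1+b_2)+3e^2b_1b_2.
\end{equation}
Also, $E\propto\pm{\rm Li}_4(\pm\zeta)$.

The constant is fixed by the classical limit. There the Gaussian integrals in Eq.~\eqref{eq:gammadef} give $\gamma=\frac25\bar n\bar\sigma\bar v=2\zeta\nu_0/5\pi^2$, while $\int wW=3\zeta^2$. Hence
\begin{equation}\label{eq:gammaint}
\gamma=\frac{2\nu_0}{15\pi^2\,[\pm{\rm Li}_4(\pm\zeta)]}\int_0^\infty de\,db_1db_2\;wW.
\end{equation}

Expanding $W$ to the next order gives $\int wW=3\zeta^2(1\pm3\zeta/8)$. At fixed particle number and temperature, $\gamma_{\rm cl}\propto\pm{\rm Li}_3(\pm\zeta)$. Thus $\gamma/\gamma_{\rm cl}=1\pm(\frac38-\frac1{16}-\frac18)\zeta$ to first order. For fermions $\zeta\simeq(T_{\rm F}/T)^3/6$, which gives Eq.~\eqref{eq:highT}.

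For degenerate fermions, put $\Lambda=\ln\zeta$ and $e=\Lambda+y-(b_1+b_2)/2$. Then $W$ is even and symmetric in $2y,b_1,b_2$. Dropping terms odd in $y$,
\begin{equation}
w=\Lambda^4+\Lambda^2[6y^2-\tfrac32(b_1^2+b_2^2)]+O(\Lambda).
\end{equation}
Integrating $W$ over all real $b_{1,2}$, with the energy $\xi$ of one particle fixed, gives $n(1-n)(\pi^2+\xi^2)/2$. It follows that $\int W=\pi^2/6$ over $b_{1,2}>0$, and that the mean of $\xi^2$ is $3\pi^2/5$. By symmetry, the means of $y^2$ and $b_{1,2}^2$ are $\pi^2/5$ and $4\pi^2/5$. The bracket therefore averages to $-6\pi^2/5$. Together with $-{\rm Li}_4(-\zeta)\simeq(\Lambda^4+2\pi^2\Lambda^2)/24$, this gives Eq.~\eqref{eq:lowT}.

\section{Convergence to the degenerate limit}\label{app:limit}

Let $\varrho=X^2/2m\kT$. On the two branches of $X'$ we have exactly $|X-X'|dX'=m\kT\,J_\pm db_1$, where $b_1>-\varrho$ and
\begin{equation}
J_\pm=\big|1\pm\sqrt{\varrho/(\varrho+b_1)}\big|.
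\end{equation}
Both $|J_+-2|$ and $J_-$ are at most $\sqrt{|b_1|/(\varrho+b_1)}$, which is locally integrable. Writing $W$ as a product of hyperbolic secants and using the triangle inequality gives
\begin{equation}
\frac{W}{n(1-n)}\le2\min\big\{1,\,e^{|\xi|/2-(|b_1|+|b_2|)/4}\big\}.
\end{equation}

Take $\phi(\xi,\hat{\boldsymbol\chi})$ bounded and continuous. These two estimates bound $|L\phi|/\nu_0$ by a polynomial in $|\xi|$, uniformly in $T$. As $T/T_{\rm F}\to0$, we have $\varrho\to\infty$ for almost every point and frame, so $(L-L_0)\phi/\nu_0\to0$ almost everywhere. The measure in the inner product is proportional to $(1+\xi\kT/\mu)^2n(1-n)\,d\xi\,d\hat{\boldsymbol\chi}$, which decays exponentially in $|\xi|$. Dominated convergence then gives convergence in norm.

The operator $L_0$ is multiplication by a function of $\xi$ plus a bounded operator, and $S$ preserves polynomials of each degree. Continuous functions that have compact support in $\xi$ and are polynomial in $\hat{\boldsymbol\chi}$ therefore form a core for $S+L_0$. Trotter's theorem~\cite{Trotter} states that contraction semigroups converge strongly when their generators converge on a core. Hence the solutions of Eq.~\eqref{eq:kin} converge to those of Eq.~\eqref{eq:main}, at fixed $\omega_i/\nu_0$ and uniformly on bounded intervals of $\nu_0t$.

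\section{The relaxation function}\label{app:PT}

The bound state of $\mathcal H_\delta$ is $\sech^\kappa u$. Its weight in $F_\delta$ is
\begin{equation}
\mathcal Z=\frac{\left(\int du\,\sech^{1+\kappa}u\right)^2}{2\int du\,\sech^{2\kappa}u},
\end{equation}
and $\int du\,\sech^pu=\sqrt\pi\,\Gamma(\frac p2)/\Gamma(\frac{p+1}2)$ gives Eq.~\eqref{eq:Z}.

The even continuum states, with eigenvalue $1+k^2$, are
\begin{equation}
f_k=\sech^\kappa u\;{}_2F_1\big(\tfrac{ik-\kappa}2,\tfrac{-ik-\kappa}2;\tfrac12;-\sinh^2u\big).
\end{equation}
At large $|u|$ they oscillate with amplitude
\begin{equation}
\mathcal A_k=\frac{2\sqrt\pi\,|\Gamma(ik)|}{|\Gamma(\frac{ik-\kappa}2)\Gamma(\frac{1+\kappa+ik}2)|},
\end{equation}
so $\int du\,f_kf_{k'}=\pi\mathcal A_k^2\delta(k-k')$. To find their overlap with $\sech u$, we substitute $y=\sinh^2u$ and use~\cite{GR}
\begin{multline}
\int_0^\infty dy\,y^{c-1}(1+y)^{-p}\,{}_2F_1(a_1,a_2;c;-y)\\
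=\frac{\Gamma(c)\Gamma(a_1-c+p)\Gamma(a_2-c+p)}{\Gamma(p)\Gamma(a_1+a_2-c+p)},
\end{multline}
with $c=\frac12$ and $p=1+\frac\kappa2$. This gives
\begin{equation}
\int du\,f_k\sech u=\frac{\pi^{3/2}\sech(\pi k/2)}{\Gamma(1+\frac\kappa2)\Gamma(\frac{1-\kappa}2)}.
\end{equation}
Squaring and dividing by $2\pi\mathcal A_k^2$, with $|\Gamma(ik)|^2=\pi/(k\sinh\pi k)$, yields Eq.~\eqref{eq:rho}.

For the area under $F_\delta$ we follow Refs.~\cite{Brooker,Jensen}. The Legendre functions $P_j^1(\tanh u)$ satisfy
\begin{equation}
\mathcal H_\delta P_j^1=[j(j+1)-2+2\delta]\sech^2u\;P_j^1.
\end{equation}
They are orthogonal with weight $\sech^2u$ and have squared norm $2j(j+1)/(2j+1)$. Their overlap with $\sech u$ has magnitude $2$ for odd $j$ and vanishes for even $j$. Expanding $\mathcal H_\delta^{-1}\sech u$ in them gives Eq.~\eqref{eq:Theta} for every $\delta>0$.

\begin{thebibliography}{99}
\bibitem{BohnJin} J. L. Bohn and D. S. Jin, Phys. Rev. A {\bf 89}, 022702 (2014).
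\bibitem{Aikawa} K. Aikawa {\it et al.}, Phys. Rev. Lett. {\bf 113}, 263201 (2014).
\bibitem{SykesBohn} A. G. Sykes and J. L. Bohn, Phys. Rev. A {\bf 91}, 013625 (2015); arXiv:1502.00960.
\bibitem{WangBohn} R. R. W. Wang and J. L. Bohn, Phys. Rev. A {\bf 103}, 063320 (2021); arXiv:2104.00724.
\bibitem{Lin} J. Lin {\it et al.}, arXiv:2606.14135.
\bibitem{Xu} K. B. Xu, J. L. Bohn, and R. R. W. Wang, arXiv:2610.22639.
\bibitem{Kavoulakis} G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. Lett. {\bf 81}, 4036 (1998); Phys. Rev. A {\bf 61}, 053603 (2000).
\bibitem{GueryOdelin} D. Gu\'ery-Odelin, F. Zambelli, J. Dalibard, and S. Stringari, Phys. Rev. A {\bf 60}, 4851 (1999).
\bibitem{Vichi} L. Vichi, J. Low Temp. Phys. {\bf 121}, 177 (2000).
\bibitem{Massignan} P. Massignan, G. M. Bruun, and H. Smith, Phys. Rev. A {\bf 71}, 033607 (2005).
\bibitem{Lepers} T. Lepers, D. Davesne, S. Chiacchiera, and M. Urban, Phys. Rev. A {\bf 82}, 023609 (2010).
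\bibitem{Brooker} G. A. Brooker and J. Sykes, Phys. Rev. Lett. {\bf 21}, 279 (1968); J. Sykes and G. A. Brooker, Ann. Phys. (N.Y.) {\bf 56}, 1 (1970).
\bibitem{Jensen} H. H{\o}jg{\aa}rd Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A {\bf 27}, 532 (1968).
\bibitem{PethickSchwenk} C. J. Pethick and A. Schwenk, Phys. Rev. C {\bf 80}, 055805 (2009).
\bibitem{Taillat} P.-L. Taillat and H. Kurkjian, arXiv:2502.03423.
\bibitem{Nordheim} L. W. Nordheim, Proc. R. Soc. London A {\bf 119}, 689 (1928).
\bibitem{Carleman} T. Carleman, {\it Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz} (Almqvist \& Wiksell, Uppsala, 1957).
\bibitem{Patscheider} A. Patscheider {\it et al.}, Phys. Rev. A {\bf 105}, 063307 (2022).
\bibitem{Trotter} H. F. Trotter, Pacific J. Math. {\bf 8}, 887 (1958).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007), Sec.~7.512.
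\end{thebibliography}

\end{document}
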